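\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bt}{\boldsymbol{\theta}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\mk}{mark}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mult}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Invariant subsets and quivers for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the knots--quivers correspondence of Kucharski, Reineke, Sto\v si\'c and Su\l kowski for all torus knots, in its strong form: the vertices of the quiver index a basis of reduced HOMFLY-PT homology, and the number of loops at a vertex is its homological degree. The quiver is explicit. Its vertices are $(m,n)$-invariant sets of integers with marked generators, and its arrows are counted by a two-set version of the statistic that gives the dimensions of cells in affine Springer fibers. The formula holds in all $a$-degrees and lifts to colored homology. We also extend the correspondence to the knots attached to triangular partitions.
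\end{abstract}

\maketitle

\section{Introduction}

For a knot $K$, let $P_N(A,Q)$ be its HOMFLY-PT polynomial colored by $\Sym^N$, with zero framing, divided by that of the unknot. In our convention the positive trefoil has $P_1=A^2Q^{-2}+A^2Q^2-A^4$. Kucharski, Reineke, Sto\v si\'c and Su\l kowski predicted that a single finite matrix controls all these polynomials. Write $(z;z)_k=(1-z)\cdots(1-z^k)$.

\begin{conjecture}[\cite{KRSS}]\label{conj}
There are a finite set $\Theta$, a symmetric integer matrix $(C_{\theta\eta})_{\theta,\eta\in\Theta}$ and integers $a_\theta,q_\theta,t_\theta$ such that
\begin{equation}\label{eq:kq}
\sum_{N\ge0}\frac{P_N(A,Q)\,x^N}{(Q^2;Q^2)_N}
=\sum_{d\in\Z_{\ge0}^\Theta}Q^{\sum_{\theta,\eta}C_{\theta\eta}d_\theta d_\eta}
\prod_{\theta\in\Theta}\frac{\left((-1)^{t_\theta}A^{a_\theta}Q^{q_\theta-t_\theta}x\right)^{d_\theta}}{(Q^2;Q^2)_{d_\theta}}.
\end{equation}
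\end{conjecture}

The right hand side is a specialization of the motivic generating series of the quiver with adjacency matrix $C$. We say that the \emph{strong form} of the conjecture holds if, in addition, $C_{\theta\theta}=t_\theta$ and $\sum_\theta A^{a_\theta}Q^{q_\theta}T^{t_\theta}$ is the Poincar\'e polynomial of the reduced HOMFLY-PT homology of $K$. This form was also proposed in \cite{KRSS}, for a class of knots that includes the torus knots.

Sto\v si\'c and Wedrich proved Conjecture \ref{conj} for two-bridge and arborescent knots \cite{SW1,SW2}. For torus knots, quivers were found in \cite{KRSS,PSS} for the $(2,n)$ and $(3,n)$ families and for further small examples, often in one extreme $A$-degree only. To our knowledge the general torus knot has remained open.

Our construction is related to an idea of Gorsky, Mazin and Vazirani \cite{GMV1}. They encode rational parking functions by $m$-stable affine permutations, and they obtain the dimension of a cell in an affine Springer fiber by counting inversions of height less than $m$. For Dyck paths the permutation amounts to a set $\Delta\subset\Z$ invariant under adding $m$ and $n$. The dimension then counts pairs $(y,g)$, where $y$ is an $n$-generator of $\Delta$ and $g\notin\Delta$ lies at most $m$ steps after $y$. This count still makes sense when $y$ and $g$ come from two \emph{different} sets, and it is bilinear in their indicator functions. We show that it gives the arrows of the quiver.

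Fix coprime $m,n\ge2$. Let $\Gamma$ be the semigroup that they generate and $G=\Z_{\ge0}\setminus\Gamma$. A \emph{marked subset} is a pair $\theta=(\Delta_\theta,\Delta'_\theta)$ with
$$
\Gamma\subset\Delta'_\theta\subset\Delta_\theta\subset\Z_{\ge0},\qquad \Delta_\theta+m\subset\Delta'_\theta,\qquad \Delta_\theta+n\subset\Delta'_\theta .
$$
Put $O(\theta)=G\setminus\Delta'_\theta$, and call $y$ an \emph{$n$-generator} of $\theta$ if $y\in\Delta_\theta$ and $y-n\notin\Delta_\theta$. Define
\begin{equation}\label{eq:c}
\begin{split}
c(\theta,\eta)={}&\sharp\{(y,g):\ y\text{ is an $n$-generator of }\theta,\ g\in O(\eta),\ y\le g<y+m\}\\
&+\sharp\{(y,g):\ y\text{ is an $n$-generator of }\eta,\ g\in O(\theta),\ y<g\le y+m\}.
\end{split}
\end{equation}
This function is not symmetric. In Section \ref{sec:order} we define a lexicographic order $\prec$ on marked subsets, and we set
\begin{equation}\label{eq:C}
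C_{\theta\eta}=C_{\eta\theta}=c(\theta,\eta)\quad\text{for }\theta\preceq\eta.
\end{equation}
Finally, let $\delta=\sharp G$, $\area(\theta)=\sharp(G\setminus\Delta_\theta)$ and $\mk(\theta)=\sharp(\Delta_\theta\setminus\Delta'_\theta)$.

\begin{theorem}\label{thm:main}
The strong form of Conjecture \ref{conj} holds for the torus knot $T(m,n)$. One can take $\Theta$ to be the set of marked subsets, $C$ to be the matrix \eqref{eq:C}, and
$$
t_\theta=C_{\theta\theta},\qquad a_\theta=2\delta+2\mk(\theta),\qquad q_\theta=t_\theta-2\delta+2\area(\theta)-\mk(\theta).
$$
No identity of the form \eqref{eq:kq} for this knot has a smaller index set.
\end{theorem}

We deduce this from a statement about homology. Let $\CP_N(a,q,t)$ be the Poincar\'e series of the $\Sym^N$-colored homology of $T(m,n)$ divided by that of the unknot, in the gradings of Hogancamp and Mellit \cite{HM} (see Section \ref{sec:HM}). Put $u=t^{-1}$.

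\begin{theorem}\label{thm:refined}
For all $N\ge0$,
$$
\CP_N=\sum_{\substack{d\in\Z_{\ge0}^\Theta\\ \sum d_\theta=N}}\frac{(u;u)_N}{\prod_\theta(u;u)_{d_\theta}}\;
u^{\frac12\sum_{\theta,\eta}C_{\theta\eta}d_\theta d_\eta}\prod_{\theta\in\Theta}\left(q^{\area(\theta)}\,(au^{-1/2})^{\mk(\theta)}\right)^{d_\theta}.
$$
\end{theorem}

The argument also works if one discards the elements of $G$ below a threshold $s$. This gives a family of knots $K_{m,n,s}$, defined in Section \ref{sec:HM}, with $K_{m,n,1}=T(m,n)$.

\begin{theorem}\label{thm:triangular}
Theorem \ref{thm:main} holds for every knot $K_{m,n,s}$, with $G$ replaced by $G_s=\{g\in G:g\ge s\}$ and $\Theta$ by the set of marked subsets satisfying $\Delta_\theta\subset\Gamma\cup G_s$.
\end{theorem}

Caprau, Gonz\'alez, Hogancamp and Mazin \cite{CGHM} identify knots of this kind with the Coxeter knots of triangular partitions. This class contains the $(k,mnk+1)$ cables of torus knots. Our proofs do not use this identification.

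Several ingredients come from earlier work. The topological input is the recursion of \cite{HM}, which extends \cite{Me}. Its solution by invariant subsets, including the colored case, is due to Gorsky, Mazin and Vazirani \cite{GMV2}; we rederive the form that we need in Proposition \ref{prop:words}. Nested pairs as a model for the $a$-grading go back to \cite{ORS}. The closest recent results are those of Huang, Jiang and Oblomkov \cite{HJO} and of Huang, Lau and Ono \cite{HLO}. In our terms they concern unmarked subsets, that is, the case $a=0$. The first paper obtains products of Gaussian binomials by traversing $G$ in a suitable order, and the second matches the inversions in these binomials with the $\mathrm{dinv}$ statistic of concatenated paths. We borrow the traversal from them. What we add is an identity that handles all $a$-degrees (Lemma \ref{lem:exchange}) and a sorting argument that produces a symmetric matrix (Proposition \ref{prop:sort}).

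Section \ref{sec:tools} collects the background. Section \ref{sec:main} expresses $\CP_N$ as a sum over words in marked subsets and defines the order $\prec$. Section \ref{sec:sort} sorts these words and proves Theorem \ref{thm:refined}. Section \ref{sec:knots} proves the other two theorems, and Section \ref{sec:examples} contains examples.

\section{Tools and definitions}\label{sec:tools}

Throughout, $m,n\ge2$ are coprime, $1\le s\le mn-m-n$, and $\delta=\sharp G_s$. The case of torus knots is $s=1$.

\subsection{Invariant subsets}

Every $g\in G$ can be written uniquely as $g=mn-mx-ny$ with $x,y\ge1$. We will often use two observations. If $g\in G_s$, then $g+m$ and $g+n$ lie in $\Gamma\cup G_s$. If $g\notin\Gamma$, then $g-m$ and $g-n$ are not in $\Gamma$.

Let $M,M'$ be positive integers, not necessarily coprime. A set $D\subset\Z_{\ge0}$ is \emph{$(M,M')$-invariant} if $D+M\subset D$ and $D+M'\subset D$. An element $y\in D$ is an \emph{$M'$-generator} if $y-M'\notin D$, and a \emph{generator} if also $y-M\notin D$. Put
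$$
\kappa_D(y)=1_D(y)-1_D(y-M)-1_D(y-M')+1_D(y-M-M'),\qquad \lambda_D(\tau)=\sum_{y<\tau}\kappa_D(y).
$$
The sum telescopes:
\begin{equation}\label{eq:lambda}
\lambda_D(\tau)=\sharp\{y:\ y\text{ is an $M'$-generator of }D,\ \tau-M\le y<\tau\}.
\end{equation}
The same formula holds with $M$ and $M'$ exchanged. For $(M,M')=(m,n)$, the function $\kappa_\Gamma$ equals $1$ at $0$, equals $-1$ at $mn$, and vanishes elsewhere. So $\lambda_\Gamma(\tau)=1$ for $1\le\tau\le mn$.

\begin{definition}\label{def:state}
For $\tau\in\Z$ define a binary sequence $v(D,\tau)$ as follows. Run through $y=\tau+M-1,\ldots,\tau+1,\tau$, and skip those $y$ with $y-M-M'\in D$. For each remaining $y$ write the digit $1_D(y-M)$. Define $w(D,\tau)$ in the same way with $M$ and $M'$ exchanged.
\end{definition}

Both sequences depend only on $D\cap(-\infty,\tau)$. By \eqref{eq:lambda}, each has $\lambda_D(\tau)$ ones. For $(M,M')=(m,n)$ we put $v_s=v(\Gamma,s)$ and $w_s=w(\Gamma,s)$. Each of these has a single one. In particular $v_1=10^{m-1}$ and $w_1=10^{n-1}$.

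\subsection{The Hogancamp--Mellit recursion}\label{sec:HM}

For binary sequences $v,w$ with the same number $l$ of ones, the series $p(v,w)$ is determined by $p(\emptyset,0^k)=p(0^k,\emptyset)=\left(\frac{1+a}{1-q}\right)^k$ and the rules
\begin{equation}\label{eq:HM}
\begin{gathered}
p(v1,w1)=(t^l+a)\,p(v,w),\qquad p(v0,w0)=t^{-l}p(1v,1w)+qt^{-l}p(0v,0w),\\
p(v1,w0)=p(1v,w),\qquad p(v0,w1)=p(v,1w).
\end{gathered}
\end{equation}
(In the last two rules it is the arguments of $p$ that have equally many ones.) Let $v^{(N)}$ be the sequence obtained from $v$ by repeating each digit $N$ times. We use the following results, which hold up to overall monomial factors.

\begin{theorem}[\cite{HM}]\label{thm:HM}
\begin{enumerate}
\item The series $p(v,w)$ is the Poincar\'e series of the triply graded homology of a complex of Soergel bimodules $\mathbf C(v,w)$. This complex is a product of the Rouquier complexes of a cabled crossing and of two shuffle braids determined by $v$ and $w$, and of a complex $\mathbf K_l$ on $l$ adjacent strands. The class of $\mathbf K_l$ in the Hecke algebra is $(q;q)_l$ times the symmetrizer.
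\item The $\Sym^N$-colored homology of $T(m,n)$ has Poincar\'e series
$$p\big(v_1^{(N)},w_1^{(N)}\big)\prod_{i=1}^N(1-qt^{1-i})^{-1}.$$
For the unknot, the first factor is replaced by $p(1^N,1^N)=\prod_{k=0}^{N-1}(t^k+a)$.
\end{enumerate}
\end{theorem}

Euler characteristics are obtained by setting $a=-A^2$ and $q=t^{-1}=Q^2$. The gradings of \cite{DGR} on uncolored homology are obtained by setting $a=A^2T$, $q=Q^2$ and $t^{-1}=Q^2T^2$.

\begin{definition}
Let $K_{m,n,s}$ be the closure of the braid obtained from $\mathbf C(v_s,w_s)$ by replacing $\mathbf K_1$ with a plain strand. Put
$$
\CP_N=p\big(v_s^{(N)},w_s^{(N)}\big)\Big/\prod_{k=0}^{N-1}(t^k+a).
$$
\end{definition}

For $s=1$ we get $T(m,n)$ and the series $\CP_N$ of the introduction. We check in Section \ref{sec:knots} that $K_{m,n,s}$ is always a knot.

\subsection{Multinomial coefficients}

For a tuple $d=(d_i)$ of nonnegative integers with sum $N$, write $\mult{N}{d}=(u;u)_N/\prod_i(u;u)_{d_i}$. By MacMahon's theorem,
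\begin{equation}\label{eq:mac}
\mult{X}{X_1,X_2,X_3}=\sum u^{\sharp\{i<j\,:\,\alpha_i<\alpha_j\}},
\end{equation}
where the sum is over sequences $(\alpha_1,\ldots,\alpha_X)$ with $X_\alpha$ entries equal to $\alpha$, for $\alpha=1,2,3$. Cut such a sequence into consecutive blocks of lengths $d_\rho$, where $\rho$ runs through a totally ordered set. This gives the Vandermonde identity
\begin{equation}\label{eq:vdm}
\mult{X}{X_1,X_2,X_3}=\sum u^{\sum_{\rho\prec\rho'}\sum_{\alpha<\beta}d_{\rho\alpha}d_{\rho'\beta}}\prod_\rho\mult{d_\rho}{d_{\rho1},d_{\rho2},d_{\rho3}}.
\end{equation}
Here the sum is over nonnegative integers $d_{\rho\alpha}$ with $\sum_\alpha d_{\rho\alpha}=d_\rho$ and $\sum_\rho d_{\rho\alpha}=X_\alpha$.

\section{Main constructions}\label{sec:main}

\subsection{Marked subsets and their statistics}

Let $\Theta$ be the set of marked subsets with $\Delta_\theta\subset\Gamma\cup G_s$. Equivalently, an element of $\Theta$ is an $(m,n)$-invariant set $\Delta$ with $\Gamma\subset\Delta\subset\Gamma\cup G_s$, together with a set $\Delta\setminus\Delta'$ of nonzero generators, which we call \emph{marked}. Put
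$$
O(\theta)=G_s\setminus\Delta'_\theta,\qquad\area(\theta)=\sharp(G_s\setminus\Delta_\theta),\qquad\mk(\theta)=\sharp(\Delta_\theta\setminus\Delta'_\theta).
$$
Write $\kappa_\theta$ and $\lambda_\theta$ for the functions attached to $\Delta_\theta$, and define
$$
e(\theta,\eta)=\sum_{g\in O(\eta)}\lambda_\theta(g),\qquad b(\theta,\eta)=\sum_{g\in O(\eta)}\kappa_\theta(g).
$$
Since $\lambda_\theta(g)+\kappa_\theta(g)=\lambda_\theta(g+1)$, formula \eqref{eq:lambda} shows that the function \eqref{eq:c} equals
$$
c(\theta,\eta)=e(\theta,\eta)+b(\theta,\eta)+e(\eta,\theta).
$$
The function $\kappa_\theta$ vanishes outside $\Delta_\theta$ and equals $1$ at generators. Therefore
\begin{equation}\label{eq:diag}
b(\theta,\theta)=\mk(\theta),\qquad c(\theta,\theta)=2e(\theta,\theta)+\mk(\theta).
\end{equation}

\begin{remark}
Suppose that $s=1$ and nothing is marked. Then $e(\theta,\theta)$ is the number of inversions of height less than $m$ in the $m$-stable affine permutation attached to $\Delta_\theta$ in \cite[Section 5]{GMV1}. It is the dimension of a cell in the compactified Jacobian of the curve $x^m=y^n$ \cite{GM}.
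\end{remark}

For a word $\bt=(\theta_1,\ldots,\theta_N)\in\Theta^N$, let $\area(\bt)$ and $\mk(\bt)$ be the sums over its entries, and put
\begin{equation}\label{eq:stat}
\stat(\bt)=\sum_{i,j}e(\theta_i,\theta_j)+\sum_{i<j}b(\theta_i,\theta_j)=\sum_ie(\theta_i,\theta_i)+\sum_{i<j}c(\theta_i,\theta_j).
\end{equation}

\subsection{Solving the recursion}

Put $(M,M')=(Nm,Nn)$ and $\widetilde\Gamma=\{Ng+i:g\in\Gamma,\ 0\le i<N\}$. Let $\mathcal D$ be the finite collection of $(M,M')$-invariant sets which agree with $\widetilde\Gamma$ below $Ns$. Each of them contains $\widetilde\Gamma$.

\begin{proposition}\label{prop:words}
One has
\begin{equation}\label{eq:tree}
\CP_N=\sum_{D\in\mathcal D}\ \prod_{\substack{\tau\ge Ns\\ \tau\text{ a generator of }D}}\big(1+au^{\lambda_D(\tau)}\big)\prod_{\substack{\tau\ge Ns\\ \tau\notin D}}qu^{\lambda_D(\tau)}
=\sum_{\bt\in\Theta^N}a^{\mk(\bt)}q^{\area(\bt)}u^{\stat(\bt)}.
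\end{equation}
\end{proposition}

\begin{proof}
For every $D\in\mathcal D$, the sequences of Definition \ref{def:state} at $\tau=Ns$ are $v_s^{(N)}$ and $w_s^{(N)}$. For large $\tau$ they are empty. Let us see how they change when $\tau$ increases by one.

If $\tau-M-M'\in D$, then the index $\tau$ is skipped in both sequences. So are the new indices $\tau+M$ in $v$ and $\tau+M'$ in $w$. Nothing changes.

Otherwise, the sequences lose their last digits, which are $1_D(\tau-M)$ and $1_D(\tau-M')$. The sequence $v$ gains the digit $1_D(\tau)$ on the left, unless the last digit of $w$ was $1$. The same holds with $v$ and $w$ exchanged. If either last digit is $1$, then $\tau\in D$ by invariance, and the change is the one in the corresponding rule of \eqref{eq:HM}. If both are $0$, then we are free to decide whether $\tau\in D$. The two choices give the two terms of $p(v0,w0)$, with $l=\lambda_D(\tau)$.

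Hence the terms in the full expansion of $p(v_s^{(N)},w_s^{(N)})$ are indexed by $\mathcal D$. A generator $\tau\ge Ns$ contributes $t^{-\lambda_D(\tau)}$ and raises $\lambda_D$ by one. An integer $\tau\ge Ns$ outside $D$ contributes $qt^{-\lambda_D(\tau)}$. A step lowering $\lambda_D$ from $k+1$ to $k$ contributes $t^k+a$. There are no other contributions, and no other changes of $\lambda_D$.

The function $\lambda_D$ starts at $N$ and ends at $0$. So the number of steps from $k+1$ to $k$ exceeds the number of steps from $k$ to $k+1$ by one if $0\le k<N$, and the two numbers agree if $k\ge N$. The lowering steps therefore contribute $\prod_{k=0}^{N-1}(t^k+a)$ times a factor $t^{\lambda_D(\tau)}+a$ for each generator $\tau\ge Ns$. This proves the first equality.

For the second, put $\Delta_j=\{g:Ng+j-1\in D\}$ for $1\le j\le N$. This identifies $\mathcal D$ with the $N$-tuples of $(m,n)$-invariant sets between $\Gamma$ and $\Gamma\cup G_s$. The generators $\tau\ge Ns$ of $D$ correspond to the nonzero generators of the sets $\Delta_j$. Expand each factor $1+au^{\lambda_D(\tau)}$, and mark the generator when the second term is chosen. We get a word $\bt$, and its power of $u$ is the sum of
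$$
\lambda_D(Ng+j-1)=\sum_{i=1}^N\lambda_{\theta_i}(g)+\sum_{i<j}\kappa_{\theta_i}(g)
$$
over all $j$ and all $g\in O(\theta_j)$. This sum is $\stat(\bt)$.
\end{proof}

\subsection{The reading order}\label{sec:order}

List the elements $g=mn-mx-ny$ of $G_s$ by increasing $y$, and for equal $y$ by decreasing $x$. Call the resulting list $g_1,\ldots,g_\delta$. Whenever $g-m$ or $g+n$ belongs to $G_s$, it comes before $g$ in this list.

A marked subset is determined by the indicator functions $\chi$ of $\Delta$ and $\chi'$ of $\Delta'$. Outside $G_s$ both functions agree with $1_\Gamma$. For $g\in G_s$ they satisfy
\begin{equation}\label{eq:chain}
\chi(g-m)\le\chi'(g)\le\chi(g)\le\chi'(g+n).
\end{equation}
A \emph{prefix of length $k$} is a choice of values $\chi(g),\chi'(g)\in\{0,1\}$ at $g_1,\ldots,g_k$ which satisfies \eqref{eq:chain} at these points. This makes sense because the two outer terms of \eqref{eq:chain} are either fixed or chosen earlier.

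\begin{lemma}\label{lem:prefix}
\begin{enumerate}
\item The prefixes of length $\delta$ are exactly the elements of $\Theta$.
\item Every prefix of length $k-1$ satisfies $\chi(g_k-m)\le\chi'(g_k+n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We must deduce from \eqref{eq:chain} that $\chi(h)\le\chi'(h+m)$ and $\chi(h)\le\chi'(h+n)$ for all $h\in\Z$. Both are clear unless $h\in G_s$. In that case the second is part of \eqref{eq:chain} at $h$. The first is clear if $h+m\in\Gamma$, and otherwise it is part of \eqref{eq:chain} at $h+m$.

(2) Let $g=g_k$ and suppose that $\chi(g-m)=1$. Since $g-m\notin\Gamma$, it is an earlier element of $G_s$. So \eqref{eq:chain} gives $\chi'(g-m+n)=1$. The number $g-m+n$ is in $\Gamma$ or is a still earlier element of $G_s$, and hence $\chi(g-m+n)=1$. Now $g+n$ is in $\Gamma$ or is an earlier element of $G_s$. In the latter case \eqref{eq:chain} at $g+n$ applies. In both cases $\chi'(g+n)=1$.
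\end{proof}

Call a prefix or a marked subset \emph{active at $g$} if $\chi(g-m)=0$ and $\chi'(g+n)=1$. By the lemma, a prefix of length $k-1$ has three extensions if it is active at $g_k$, and one extension otherwise. Denote the three successive differences in \eqref{eq:chain} by
$$
x_1(g)=\chi'(g)-\chi(g-m),\qquad x_2(g)=\chi(g)-\chi'(g),\qquad x_3(g)=\chi'(g+n)-\chi(g).
$$
If $\theta$ is not active at $g$, they all vanish. If it is active, exactly one $x_\alpha(g)$ equals $1$, and we call $\alpha$ the \emph{letter} of $\theta$ at $g$. The letters $1,2,3$ mean, respectively, that $g\in\Delta'$, that $g$ is marked, and that $g\notin\Delta$.

\begin{definition}
Let $\theta\ne\eta$ be marked subsets, or prefixes of equal length. At the first $g_k$ where they differ, both are active. We write $\theta\prec\eta$ if $\theta$ has the larger letter there. We also put
$$
\inv(\theta,\eta)=\sum_g\sum_{\alpha<\beta}x_\alpha^\theta(g)\,x_\beta^\eta(g),
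$$
where $g$ runs over the elements of $G_s$ at which $\theta$ and $\eta$ are defined. The same formula gives $\inv(\theta,\theta)=0$. For a word, let $\inv(\bt)=\sum_{i<j}\inv(\theta_i,\theta_j)$.
\end{definition}

This completes the definition \eqref{eq:C} of the matrix $C$.

\section{Sorting the words}\label{sec:sort}

Let $\varphi_\theta$ and $\psi_\theta$ be the indicator functions, on $\Z$, of $\Delta_\theta\setminus\Gamma$ and of $O(\theta)$. Both are supported on $G_s$. The \emph{content} of a word $\bt\in\Theta^N$ is the vector
$$
V(\bt)=\Big(N,\ \sum_i\varphi_{\theta_i},\ \sum_i\psi_{\theta_i}\Big).
$$
The numbers $\area(\theta)$, $\mk(\theta)$ and $x_\alpha^\theta(g)$ are linear functions of $V(\theta)=(1,\varphi_\theta,\psi_\theta)$. The numbers $e(\theta,\eta)$, $b(\theta,\eta)$ and $\inv(\theta,\eta)$ are bilinear functions of $V(\theta)$ and $V(\eta)$.

\subsection{Comparison of the two statistics}

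\begin{lemma}\label{lem:exchange}
For all $\theta,\eta\in\Theta$ one has
$$b(\theta,\eta)-b(\eta,\theta)=\inv(\theta,\eta)-\inv(\eta,\theta).$$
\end{lemma}

\begin{proof}
For functions $f,f'$ on $\Theta$, write $f\wedge f'=f(\theta)f'(\eta)-f'(\theta)f(\eta)$. The contribution of $g\in G_s$ to the right hand side is
$$
x_1\wedge x_2+x_1\wedge x_3+x_2\wedge x_3=(x_1+x_2)\wedge(x_2+x_3).
$$
We have $x_1+x_2=\chi(g)-\chi(g-m)$ and $x_2+x_3=\chi'(g+n)-\chi'(g)$. Since $g,g-m\notin\Gamma$ and $g,g+n\in\Gamma\cup G_s$, the contribution equals
\begin{equation}\label{eq:local}
\big(\varphi(g)-\varphi(g-m)\big)\wedge\big(\psi(g)-\psi(g+n)\big).
\end{equation}
For $g\notin G_s$ the expression \eqref{eq:local} reduces to $\varphi(g-m)\wedge\psi(g+n)$. This is zero, because $g-m\in G_s$ and $g+n\in G_s$ together would force $g\ge s$ and $g\notin\Gamma$. So we may sum \eqref{eq:local} over all integers. After shifting $g$ by $n$ in the terms with $\psi(g+n)$, the sum becomes
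$$
\sum_{g\in\Z}\big(\varphi(g)-\varphi(g-m)-\varphi(g-n)+\varphi(g-m-n)\big)\wedge\psi(g).
$$
Only $g\in G_s$ contribute. For such $g$, none of the four arguments of $\varphi$ lies in $\Gamma$, so the first factor is $\kappa(g)$. The sum is therefore $b(\theta,\eta)-b(\eta,\theta)$.
\end{proof}

\begin{corollary}\label{cor:content}
The difference $\stat(\bt)-\inv(\bt)$ depends only on the content of $\bt$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:exchange}, the function $B=b-\inv$ is symmetric on $\Theta\times\Theta$. By \eqref{eq:diag}, $B(\theta,\theta)=\mk(\theta)$. Hence
$$
\stat(\bt)-\inv(\bt)=\sum_{i,j}e(\theta_i,\theta_j)+\frac12\sum_{i,j}B(\theta_i,\theta_j)-\frac12\mk(\bt).
$$
The first two terms are quadratic functions of $V(\bt)$, and the last is linear.
\end{proof}

\subsection{The sorting identity}

For $d\in\Z_{\ge0}^\Theta$, let $\bt_d$ be the weakly increasing word in which each $\theta$ occurs $d_\theta$ times.

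\begin{proposition}\label{prop:sort}
If $V$ is the content of some word of length $N$, then
$$
\sum_{\bt:\ V(\bt)=V}u^{\inv(\bt)}=\sum_{d:\ V(\bt_d)=V}\mult{N}{d}u^{\inv(\bt_d)}.
$$
\end{proposition}

\begin{proof}
The numbers $X_\alpha(g)=\sum_ix^{\theta_i}_\alpha(g)$ are determined by $V$. Put $X(g)=X_1(g)+X_2(g)+X_3(g)$ and
$$
\Pi_k=\prod_{j=1}^k\mult{X(g_j)}{X_1(g_j),X_2(g_j),X_3(g_j)}.
$$
We show that both sides equal $\Pi_\delta$.

Call a family of $N$ prefixes of length $k$ \emph{admissible} if the sums of its functions $\chi$ and $\chi'$ at $g_1,\ldots,g_k$ are those prescribed by $V$. Consider an admissible family of length $k-1$. By Lemma \ref{lem:prefix}(2), the difference $\chi'(g_k+n)-\chi(g_k-m)$ is $1$ for members active at $g_k$ and $0$ for the others. So exactly $X(g_k)$ members are active. An extension of the family to length $k$ is admissible if and only if each letter $\alpha$ is given to exactly $X_\alpha(g_k)$ of these members.

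For the left hand side, build the word by extending its $N$ entries simultaneously. At step $k$, the statistic $\inv$ grows by the number of pairs $i<j$ of active entries whose letters satisfy $\alpha_i<\alpha_j$. By \eqref{eq:mac}, this step contributes the factor $\Pi_k/\Pi_{k-1}$, whatever the earlier choices were. By Lemma \ref{lem:prefix}(1), the left hand side equals $\Pi_\delta$.

For the right hand side,ize the sum as follows. Let $d=(d_\rho)$ run over the multiplicity vectors of admissible unordered families of length $k$, and put
$$
Z_k=\sum_d\mult{N}{d}u^{\sum_{\rho\prec\rho'}\inv(\rho,\rho')d_\rho d_{\rho'}}.
$$
Then $Z_0=1$, and $Z_\delta$ is the right hand side. Fix a vector $d$ occurring in $Z_{k-1}$. To extend it, we split each $d_\rho$ with $\rho$ active at $g_k$ as $d_{\rho1}+d_{\rho2}+d_{\rho3}$, subject to $\sum_\rho d_{\rho\alpha}=X_\alpha(g_k)$. The multinomial coefficient is then multiplied by $\prod_\rho\mult{d_\rho}{d_{\rho1},d_{\rho2},d_{\rho3}}$.

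If $\rho\prec\rho'$, then every extension of $\rho$ precedes every extension of $\rho'$. Their value of $\inv$ is $\inv(\rho,\rho')$, increased by one if both are active at $g_k$ with letters $\alpha<\beta$ respectively. Two extensions of the same $\rho$ contribute nothing, because $\inv(\rho,\rho)=0$ and the one with the larger letter comes first. So the exponent of $u$ grows by
$$
\sum_{\rho\prec\rho'}\sum_{\alpha<\beta}d_{\rho\alpha}d_{\rho'\beta},
$$
where $\rho$ and $\rho'$ are active. By \eqref{eq:vdm}, summing over the splittings multiplies the term of $d$ by $\Pi_k/\Pi_{k-1}$. Hence $Z_k=\Pi_k$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
We prove the formula for every $s$. Group the words in Proposition \ref{prop:words} by content. The statistics $\area$ and $\mk$ are constant on each group, and so is $\stat-\inv$ by Corollary \ref{cor:content}. Proposition \ref{prop:sort} gives
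$$
\CP_N=\sum_{\sum d_\theta=N}\mult{N}{d}\,a^{\mk(\bt_d)}q^{\area(\bt_d)}u^{\stat(\bt_d)}.
$$
By \eqref{eq:stat}, \eqref{eq:C} and \eqref{eq:diag},
\begin{align*}
\stat(\bt_d)&=\sum_\theta\Big(e(\theta,\theta)\,d_\theta+C_{\theta\theta}\binom{d_\theta}{2}\Big)+\sum_{\theta\prec\eta}C_{\theta\eta}d_\theta d_\eta\\
&=\frac12\sum_{\theta,\eta}C_{\theta\eta}d_\theta d_\eta-\frac12\sum_\theta\mk(\theta)\,d_\theta .\qedhere
\end{align*}
\end{proof}

\section{Relation to HOMFLY-PT polynomials}\label{sec:knots}

It remains to pass to Euler characteristics and to find the normalizing monomial.

\begin{lemma}\label{lem:special}
One has $\CP_N|_{a=-q}=1$ and $\CP_N|_{a=-t^N}=(qu^N)^{\delta N}$.
\end{lemma}

\begin{proof}
The first sum in \eqref{eq:tree} runs over the leaves of a finite binary tree. At each branching, the two edges have weights $1+au^\lambda$ and $qu^\lambda$ with the same $\lambda$. For $a=-q$ these weights add up to $1$, and so the total is $1$.

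If $D\ne\widetilde\Gamma$, then the least element $\tau$ of $D\setminus\widetilde\Gamma$ is a generator, and $\lambda_D(\tau)=\lambda_{\widetilde\Gamma}(\tau)=N$. Its factor vanishes for $a=-t^N$. In the remaining term $D=\widetilde\Gamma$ there are $\delta N$ integers $\tau\ge Ns$ outside $D$, each of weight $qu^N$.
\end{proof}

\begin{proposition}\label{prop:norm}
The link $K_{m,n,s}$ is a knot, and
$$P_N(A,Q)=(A/Q)^{2\delta N}\,\CP_N(-A^2,Q^2,Q^{-2}).$$
\end{proposition}

\begin{proof}
By Theorem \ref{thm:HM}(1), the reduced uncolored HOMFLY-PT polynomial of $K_{m,n,s}$ is $\CP_1(-A^2,Q^2,Q^{-2})$ up to a signed monomial. By Proposition \ref{prop:words} this has no pole at $Q=1$. The reduced polynomial of a link with $k$ components has a pole of order $k-1$ there \cite{LM}. So we have a knot.

The $N$-cable of a cabled crossing is a cabled crossing, and the $N$-cable of the shuffle braid of $v$ is the shuffle braid of $v^{(N)}$. So the class of $\mathbf C(v_s^{(N)},w_s^{(N)})$ is $(q;q)_N$ times the $N$-cable of the braid of $K_{m,n,s}$ with one symmetrizer inserted. Its trace is $(q;q)_N$ times the $\Sym^N$-colored polynomial, up to a signed monomial. (For $s=1$ this also follows from Theorem \ref{thm:HM}(2).) Dividing by the unknot, we get
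$$
P_N(A,Q)=\pm A^\alpha Q^\beta\,\CP_N(-A^2,Q^2,Q^{-2})
$$
for some integers $\alpha$ and $\beta$.

For any zero-framed knot, $P_N(Q,Q)=1$, since $\Sym^N$ is one-dimensional for $\mathfrak{gl}_1$. Also $P_N(Q^{-N},Q)=1$, since inverting $Q$ exchanges the colors $\Sym^N$ and $\Lambda^N$, and $\Lambda^N$ is one-dimensional for $\mathfrak{gl}_N$. These are the two specializations of Lemma \ref{lem:special}. The first shows that the sign is $+$ and that $\alpha+\beta=0$. The second gives $\beta-N\alpha+2\delta N(N+1)=0$. Hence $\alpha=-\beta=2\delta N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:triangular}]
Combine Proposition \ref{prop:norm} with the formula of Theorem \ref{thm:refined}, which we proved for all $s$. We obtain
$$
\frac{P_N(A,Q)}{(Q^2;Q^2)_N}=\sum_{\sum d_\theta=N}Q^{\sum C_{\theta\eta}d_\theta d_\eta}\prod_\theta\frac{\left((-1)^{\mk(\theta)}A^{2\delta+2\mk(\theta)}Q^{2\area(\theta)-\mk(\theta)-2\delta}\right)^{d_\theta}}{(Q^2;Q^2)_{d_\theta}}.
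$$
By \eqref{eq:diag}, $t_\theta\equiv\mk(\theta)\pmod 2$. So this is the coefficient of $x^N$ in \eqref{eq:kq}.

By Theorem \ref{thm:HM}(1), the Poincar\'e polynomial of the reduced uncolored homology is $\CP_1=\sum_\theta a^{\mk(\theta)}q^{\area(\theta)}u^{e(\theta,\theta)}$. In the gradings of \cite{DGR}, normalized as in Proposition \ref{prop:norm}, it becomes
$$
(A/Q)^{2\delta}\sum_\theta(A^2T)^{\mk(\theta)}Q^{2\area(\theta)}(QT)^{2e(\theta,\theta)}=\sum_\theta A^{a_\theta}Q^{q_\theta}T^{t_\theta}.
$$
This is the strong form.

Finally, the sign of a term in $P_1=\sum_\theta(-1)^{t_\theta}A^{a_\theta}Q^{q_\theta}$ is determined by its degree in $A$. So nothing cancels, and the absolute values of the coefficients of $P_1$ add up to $\sharp\Theta$. Any identity of the form \eqref{eq:kq} writes $P_1$ as a sum of one signed monomial per index. It therefore needs at least $\sharp\Theta$ indices.
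\end{proof}

\begin{remark}
The entries of $C$ are cardinalities, so $C$ is the adjacency matrix of a quiver, with no change of framing. The consequences that \cite{KRSS} draws from Conjecture \ref{conj} thus hold for all knots $K_{m,n,s}$. In particular, their BPS invariants in symmetric colors are expressed through the Donaldson--Thomas invariants of this quiver, which are nonnegative by a theorem of Efimov \cite{Ef}.
\end{remark}

\begin{remark}
Theorem \ref{thm:refined} uses the homological grading of Soergel bimodule complexes. The refined conjecture of \cite{KRSS} is stated for a different homological grading on colored homology, one that is linear in the $d_\theta$. We make no claim about that grading when $N>1$.
\end{remark}

\section{Some examples}\label{sec:examples}

\begin{example}
For $T(2,3)$ we have $G=\{1\}$. There are three marked subsets: the number $1$ lies in $\Delta'$, or is absent from $\Delta$, or is marked. In this order,
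$$
C=\begin{pmatrix}0&1&1\\1&2&2\\1&2&3\end{pmatrix},\qquad
\sum_\theta A^{a_\theta}Q^{q_\theta}T^{t_\theta}=A^2Q^{-2}+A^2Q^2T^2+A^4T^3.
$$
For $T(2,5)$ we have $G=\{1,3\}$. Describe $\theta$ by the set $\Delta\setminus\Gamma$, with a star on marked elements. For the list $\{1,3\}$, $\{3\}$, $\{1^*,3\}$, $\emptyset$, $\{3^*\}$ we get
$$
C=\begin{pmatrix}0&1&1&3&3\\1&2&2&3&3\\1&2&3&4&4\\3&3&4&4&4\\3&3&4&4&5\end{pmatrix}.
$$
These are the matrices of \cite{KRSS}.
\end{example}

\begin{example}
For $(m,n)=(3,4)$ and $s=1$, the reading order on $G$ is $2,5,1$. There are $11$ marked subsets, of which five have no marks:
$$
\begin{array}{c|c|c|c|c}
&\Delta\setminus\Gamma&4\text{-generators}&O(\theta)&e(\theta,\theta)\\ \hline
\theta_1&\emptyset&0,3,6,9&\{1,2,5\}&3\\
\theta_2&\{5\}&0,3,5,6&\{1,2\}&2\\
\theta_3&\{1,5\}&0,1,3,6&\{2\}&2\\
\theta_4&\{2,5\}&0,2,3,5&\{1\}&1\\
\theta_5&\{1,2,5\}&0,1,2,3&\emptyset&0
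\end{array}
$$
Here $\theta_1\prec\cdots\prec\theta_5$. The corresponding block of $C$, which governs the lowest $A$-degree, is
$$
\begin{pmatrix}6&5&5&5&5\\5&4&4&3&3\\5&4&4&3&2\\5&3&3&2&1\\5&3&2&1&0\end{pmatrix}.
$$
This example shows why the sorting cannot be done one multiset at a time. We have $c(\theta_2,\theta_5)=3$ and $c(\theta_5,\theta_2)=5$, while $c(\theta_3,\theta_4)=c(\theta_4,\theta_3)=3$. So the two orderings of $\{\theta_2,\theta_5\}$ contribute $u^5+u^7$ to $\sum u^{\stat}$, and the two orderings of $\{\theta_3,\theta_4\}$ contribute $2u^6$. Neither sum is divisible by $1+u$. But all four words have the same content, and together they give $(1+u)u^5+(1+u)u^6$, in agreement with Proposition \ref{prop:sort}.
\end{example}

\end{document}
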